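\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\probTB}{\textsc{Telephone Broadcast}\xspace}
\newcommand{\probSC}{\textsc{Set Cover}\xspace}
\newcommand{\probMP}{\textsc{Monotone Packing}\xspace}

\title{Faster Exact and Parameterized Algorithms\\ for Broadcasting in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The broadcast problem asks whether a message can be spread from a source to all vertices of a graph within $t$ rounds, if every informed vertex calls at most one neighbor per round. Fomin, Fraigniaud, and Golovach solved it in $3^n\cdot n^{\Oh(1)}$ time on $n$-vertex graphs, and in $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ time on graphs with a feedback edge set of size~$k$. We improve both bounds. We reduce the problem to subexponentially many instances of \probSC with sets of constant size and a universe of linear size. Together with the recent subexponential algorithm for such instances, this gives running time $\Oh(2^{\eps n})$ for every $\eps>0$. For a feedback edge set of size~$k$, we give a deterministic algorithm with running time $2^{\Oh(k)}\cdot n^{\Oh(1)}$.
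\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{telephone model} of communication~\cite{HHL88}, a network is a connected simple graph $G$, and a source vertex $s$ initially holds a message. In each round, every vertex that already has the message may pass it to one of its neighbors. The least number of rounds after which all vertices can be informed is denoted by $b(G,s)$. For an $n$-vertex graph, it lies between $\lceil\log_2 n\rceil$ and $n-1$. Computing it takes linear time on trees and is NP-hard in general~\cite{SCH81}.

Fomin, Fraigniaud, and Golovach~\cite{FFG24} began the study of the problem in the framework of exact and parameterized algorithms. They solved it in $3^n\cdot n^{\Oh(1)}$ time, and proved it fixed-parameter tractable for three parameters: the cyclomatic number, the vertex cover number, and the difference between $n$ and the number of rounds. Their algorithm for vertex cover has since been accelerated~\cite{BFV26}. To our knowledge, their bound for general graphs and their $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ bound for cyclomatic number $k$ have remained the best ones.

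Meanwhile, the expectations for exponential-time algorithms have changed. After subexponential algorithms for satisfiability with clauses of bounded width were announced in 2026, Koana, Kumabe, and Nederlof~\cite{KKN26} obtained a subexponential algorithm for $d$-\probSC, in which all sets have size at most a constant~$d$. This does not directly apply to broadcasting. One can cut a broadcast tree into pieces of constant size, but the pieces must agree on the rounds in which their common vertices are informed. Writing down these rounds may take $\Theta(n\log n)$ bits.

\subsection{Our Results}

An instance of \probTB is a triple $(G,s,t)$, and the question is whether $b(G,s)\le t$. Our first result is that the problem can be solved in subexponential time.

\begin{theorem}\label{thm:exact}
For every $\eps>0$, there are a constant $d$ and a deterministic algorithm that, given an $n$-vertex instance of \probTB, constructs in $\Oh(2^{\eps n})$ time a list of instances of $d$-\probSC, each with at most $2dn$ elements, such that the input is a yes-instance if and only if the list contains one. Consequently, \probTB can be solved in $\Oh(2^{\eps n})$ time for every $\eps>0$.
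\end{theorem}

The reduction is proved here in full. The last sentence of the theorem also uses the algorithm from the preprint~\cite{KKN26}, stated below as Lemma~\ref{lem:sc}. The main step of the reduction shows that $\eps n$ bits are enough to synchronize the pieces. In a suitable protocol, adjacent vertices are active at overlapping times. This gives a hierarchy of small separators, along which the rounds can be recovered from short residues.

\probTB has a kernel with $\Oh(k)$ vertices for $k=n-t$~\cite{FFG24}, and every yes-instance has $n\le 2^t$. Thus Theorem~\ref{thm:exact} has the following consequence. Its second part answers the question from~\cite{FFG24} of whether the running time $3^{2^t}\cdot n^{\Oh(1)}$ can be improved.

\begin{corollary}
For every $\eps>0$, \probTB can be solved in $\Oh(2^{\eps (n-t)})+n^{\Oh(1)}$ time, and also in $\Oh(2^{\eps 2^t})+n^{\Oh(1)}$ time.
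\end{corollary}

Next, we turn to the \emph{cyclomatic number}, the least number of edges whose removal leaves a forest. We make the dependence on this parameter single-exponential. This result does not use~\cite{KKN26}.

\begin{theorem}\label{thm:cyc}
\probTB can be solved deterministically in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time on $n$-vertex graphs of cyclomatic number at most $k$.
\end{theorem}

The algorithm of~\cite{FFG24} tries all orders in which the branching vertices can call their neighbors, and there can be $k^{\Omega(k)}$ of them. We instead express the problem by $\Oh(k)$ monotone constraints on pairs of rounds, together with a disjointness condition on $\Oh(k)$ resources. We then show that every such system can be solved in single-exponential time, even when the domains of the variables are large (Lemma~\ref{lem:packing}).

\subsection{Related Work}

\probTB is NP-hard on graphs with a feedback vertex set of size one~\cite{Tale}, on cactus graphs~\cite{AKSS25,Egami25}, and on graphs of bounded treedepth~\cite{Egami25}. It is fixed-parameter tractable for vertex integrity and for the distance to a clique~\cite{Egami25}. Bonnet, Feghali, and Vasilakis~\cite{BFV26} gave faster algorithms for these two parameters, and a $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$-time algorithm for vertex cover number~$k$. On general graphs, Kar, Patra, Roy, and Sahu~\cite{KPRS26} lowered the base of the exponent below $3$ at the price of a constant additive error in the number of rounds.

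Our proofs build on several earlier ideas. Krauthgamer and Trabelsi~\cite{KT19} reduced finding a given spanning tree to \probSC by cutting the tree into pieces. Their sets have logarithmic size, whereas we need constant size. For further recent progress on \probSC, see Chen, Mao, and Zhang~\cite{CMZ26}. Our separators come from the shifting technique of Baker~\cite{Baker94}. In Theorem~\ref{thm:cyc}, the decomposition into branching vertices and tree-like parts, and the idea of serving pendant trees as late as possible, are taken from~\cite{FFG24}. Monotone constraints, without the disjointness condition, are a classical subject in constraint satisfaction (see, e.g.,~\cite{MDB13}). The weights in Lemma~\ref{lem:cells} are a form of the fractional cascading of Chazelle and Guibas~\cite{CG86}. Splitting a position into a coarse part and a residue is familiar from exact algorithms for \textsc{Bandwidth}~\cite{Feige00}.

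\section{Preliminaries}\label{sec:prelim}

\paragraph{Set Cover.}
In $d$-\probSC, we are given a universe of $N$ elements, a family of subsets of size at most $d$, and an integer $p$. The task is to decide whether at most $p$ of the sets cover the universe.

\begin{lemma}[\cite{KKN26}]\label{lem:sc}
For every fixed $d$ and every $\delta>0$, $d$-\probSC can be solved in $\Oh(2^{\delta N})$ time.
\end{lemma}

For our purposes, the algorithm in Lemma~\ref{lem:sc} may be randomized with bounded error. The algorithm in the last sentence of Theorem~\ref{thm:exact} is then of the same kind. It will be convenient to work with partitions instead of covers.

\begin{observation}\label{obs:partition}
Fix $d$, and let $\mathcal F$ be a family of nonempty subsets of size at most $d$ of an $N$-element set $U$. One can construct in polynomial time at most $N$ instances of $d$-\probSC, each with at most $dN$ elements, such that $U$ has a partition into members of $\mathcal F$ if and only if one of them is a yes-instance.
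\end{observation}

\begin{proof}
For each integer $p$ with $N/d\le p\le N$, add $dp-N$ new elements, and extend each set of $\mathcal F$ to size $d$ by new elements in all possible ways. A partition of $U$ into $p$ sets extends to a cover by $p$ sets. Conversely, if at most $p$ sets of size $d$ cover $dp$ elements, then they are disjoint, and their intersections with $U$ form the required partition.
\end{proof}

\paragraph{Graphs.}
Graphs are finite, simple, and undirected unless stated otherwise. We write $d_G(v)$ for the degree of $v$, $G[X]$ for the subgraph induced by $X$, and $G-X$ for the graph obtained by deleting $X$. Components are identified with their vertex sets. A connected graph $G$ has cyclomatic number $|E(G)|-|V(G)|+1$.

\paragraph{Broadcasting.}
As in~\cite{FFG24}, a \emph{protocol} is a spanning tree $T$ rooted at the source, with an ordering of the children of every vertex. We denote by $a(v)$ the number of children of $v$ and by $r(v)$ the round in which $v$ is informed. Thus $r(s)=0$, and the $i$-th child of $v$ is informed in round $r(v)+i$.

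When constructing a solution, we may leave vertices idle in some rounds and let them call vertices that are already informed. Dropping the useless calls and making the others as early as possible gives a protocol in which no vertex is informed later. We always assume that $t<n$, since otherwise the answer is yes.

\begin{observation}\label{obs:connected}
If one vertex of a connected graph $H$ is informed in round $\tau$, then all of $H$ can be informed by round $\tau+|V(H)|-1$.
\end{observation}

\begin{lemma}[\cite{Pro81,SCH81}]\label{lem:trees}
For a tree $T$ and a vertex $s$ of $T$, the value $b(T,s)$ can be computed in linear time.
\end{lemma}

\section{Subexponential Algorithm for the Broadcast Problem}\label{sec:exact}

In this section, we prove Theorem~\ref{thm:exact}. We start with a normal form for protocols.

\begin{lemma}\label{lem:greedy}
If $b(G,s)\le t$, then there is a protocol with at most $t$ rounds such that $r(v)\le r(u)+a(u)+1$ for every two adjacent vertices $u$ and $v$ of $G$.
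\end{lemma}

\begin{proof}
Among the protocols with at most $t$ rounds, take one that minimizes $\sum_v r(v)$. Suppose that $u$ and $v$ are adjacent and $r(v)>r(u)+a(u)+1$. Then $v$ is neither a child nor an ancestor of $u$. Detach $v$, together with its subtree, from its parent and make it the last child of $u$. No vertex is delayed and $v$ is informed earlier, a contradiction.
\end{proof}

Next, we describe the partition problems produced by the reduction. A \emph{plan} for $(G,s,t)$ is a tuple $(X,\rho,\alpha,\mathcal B)$, where
\begin{itemize}
\item $X\subseteq V(G)$ is a set of \emph{terminals} containing $s$;
\item $\rho$ and $\alpha$ assign nonnegative integers to the terminals so that $\rho(s)=0$, $\sum_{x\in X}\alpha(x)\le n$, and $\rho(x)+\alpha(x)\le t$ for all $x\in X$;
\item $\mathcal B$ is a set of components of $G-X$.
\end{itemize}
A \emph{slot} is a pair $(x,\tau)$ with $x\in X$ and $\rho(x)<\tau\le\rho(x)+\alpha(x)$. It stands for the call of $x$ in round $\tau$. The universe $U$ of the plan consists of the slots, the members of $\mathcal B$ (each as a single element), and the vertices other than $s$ that lie in no member of $\mathcal B$. Note that $|U|\le 2n$. For a constant $d\ge2$, the family $\mathcal F_d$ consists of the following subsets of $U$.
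\begin{itemize}
\item[(a)] The sets consisting of a single slot.
\item[(b)] The sets $\{(x,\tau),B\}$, where $B\in\mathcal B$ contains a neighbor of $x$ and $\tau+|B|-1\le t$.
\item[(c)] The sets $\{(x,\tau)\}\cup P$, where $P$ is a set of at most $d-1$ vertices and $G[P]$ has a protocol with the following properties. Its source is a neighbor of $x$, and terminals have no children in it. If its source gets the message in round $\tau$, then all of $P$ is informed by round $t$, and each terminal $y\in P$ is informed by round $\rho(y)$.
\end{itemize}
This family can be constructed in $n^{\Oh(d)}$ time by brute force. We call the plan \emph{$d$-feasible} if $U$ has a partition into members of $\mathcal F_d$.

\begin{lemma}\label{lem:sound}
If some plan is $d$-feasible, then $b(G,s)\le t$.
\end{lemma}

\begin{proof}
Fix a partition of $U$. For each set of type (b) or (c), with slot $(x,\tau)$, let $x$ call the corresponding neighbor in round $\tau$. Then continue inside $B$ by Observation~\ref{obs:connected}, or inside $P$ by the given protocol. A terminal makes calls only in its slots, and each slot is used at most once. Any other vertex makes calls only within its own set. Hence no vertex makes two calls in one round.

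Every terminal $y\ne s$ lies in a set of type (c), and the slot $(x,\tau)$ of this set satisfies $\rho(x)<\tau\le\rho(y)$. By induction on $\rho(y)$, every terminal $y$ is informed by round $\rho(y)$. Therefore all the calls can be made, and every vertex is informed by round $t$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:exact}}

Fix an integer $h\ge2$, to be chosen later in terms of $\eps$, and let $d=4^h+1$. Graphs with at most $2^h$ vertices are handled by brute force, so assume that $n>2^h$. Let $L=\lceil\log_2n\rceil$. We will list $2^{\Oh(nh/2^h)}$ plans such that one of them is $d$-feasible whenever $b(G,s)\le t$. The constants hidden in the exponents do not depend on $h$.

Suppose that $b(G,s)\le t$, and fix a protocol as in Lemma~\ref{lem:greedy}, with tree $T$. We construct a $d$-feasible plan from it and show that this plan has a short description.

We begin with a hierarchy of separators. Let $h\le j\le L$. The interval $[r(v),r(v)+a(v)]$ meets at most $a(v)+1$ residue classes modulo $2^j$, and $\sum_v(a(v)+1)<2n$. Hence there is a class $\Lambda_j$ such that the set
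\[
W_j=\{v\in V(G)\mid [r(v),r(v)+a(v)]\cap\Lambda_j\ne\emptyset\}
\]
has at most $2n/2^j$ vertices. For $h\le i\le L$, let $X_i=\{s\}\cup W_i\cup\dots\cup W_L$. We call the components of $G-X_i$ the \emph{$i$-components}.

Let $S$ be a set of at most $n/2^h$ vertices such that every component of $T-S$ has fewer than $2^h$ vertices. To get it, repeatedly take a lowest vertex whose current subtree has at least $2^h$ vertices, add it to $S$, and delete the subtree. Let $X_{h-1}=X_h\cup S$. Since $2^L<2n$, we have
\begin{equation}\label{eq:X}
X_{h-1}\supseteq X_h\supseteq\dots\supseteq X_L
\quad\text{and}\quad |X_i|\le 6n/2^i\ \text{ for } h-1\le i\le L.
\end{equation}

\begin{claim}\label{cl:span}
If $u$ and $v$ lie in the same $i$-component, then $|r(u)-r(v)|<2^i$. Moreover, $a(v)<2^h$ for every $v\notin X_h$.
\end{claim}

\begin{proof}
Let $u,v\notin W_i$ be adjacent, with $r(u)\le r(v)$. By Lemma~\ref{lem:greedy}, every integer of $[r(u),r(v)]$ either lies in $[r(u),r(u)+a(u)]$ or equals $r(v)$. So $[r(u),r(v)]$ avoids $\Lambda_i$. It follows that all values of $r$ on an $i$-component lie between the same two consecutive members of $\Lambda_i$. The second statement holds because $[r(v),r(v)+a(v)]$ avoids $\Lambda_h$.
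\end{proof}

For $h\le i\le L$, let $Y_i$ consist of the vertices of $X_{i-1}$, the parents in $T$ of the vertices of $X_i\setminus\{s\}$, and one vertex from each $i$-component that has at least $2^i$ vertices. Then
\begin{equation}\label{eq:Y}
X_{i-1}\subseteq Y_i\quad\text{and}\quad |Y_i|\le 19n/2^i\ \text{ for } h\le i\le L.
\end{equation}
An $i$-component is \emph{early} if it is disjoint from $Y_i$ and contains a vertex $v$ with $r(v)\le t-2^i$. As the sets $X_i$ are nested, any two components, of the same or of different levels, are disjoint or nested. Let $\mathcal E$ be the family of inclusion-maximal sets among the early components of all levels. Let $Z$ be their union, and let $X=X_{h-1}\setminus Z$. Note that $s\in X$.

The next claim shows that one call suffices for each member of $\mathcal E$. For this reason, we will not need to know when its vertices are informed.

\begin{claim}\label{cl:early}
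Every $C\in\mathcal E$ is a component of $G-X$ and contains all children of its vertices. If $c$ is a vertex of $C$ with the least value of $r$, then the parent of $c$ is in $X$ and $r(c)+|C|-1\le t$.
\end{claim}

\begin{proof}
Let $C$ be an early $i$-component. All neighbors of $C$ outside $C$ are in $X_i$. Since $C$ is disjoint from $Y_i$, none of them has its parent in $C$, and $|C|<2^i$. So $C$ contains all children of its vertices, and $r(c)+|C|-1\le t$.

Let $x\in X_i$ be a neighbor of $C$. Suppose that $x$ lies in an early $j$-component $C'$. Then $x\notin X_j$, so $j>i$. The set $C\cup\{x\}$ is connected in $G-X_j$ and is therefore contained in $C'$, contrary to the maximality of $C$. Thus $x\in X$, and $C$ is a component of $G-X$. Finally, $c\ne s$, and the parent of $c$ lies outside $C$ by the choice of $c$.
\end{proof}

Let $\rho$ and $\alpha$ be the restrictions of $r$ and $a$ to $X$, and let $\mathcal B$ consist of the members of $\mathcal E$ with more than $2^h$ vertices. Then $(X,\rho,\alpha,\mathcal B)$ is a plan.

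\begin{claim}\label{cl:feasible}
The plan $(X,\rho,\alpha,\mathcal B)$ is $d$-feasible.
\end{claim}

\begin{proof}
For $C\in\mathcal E$, let $c$ be as in Claim~\ref{cl:early} and let $x$ be its parent. If $C\in\mathcal B$, we take the set $\{(x,r(c)),C\}$ of type (b). Otherwise we take $\{(x,r(c))\}\cup C$, which is of type (c) by Observation~\ref{obs:connected}.

By Claim~\ref{cl:early}, $T-Z$ is a tree containing $s$. Delete from it all edges going from a terminal to its children. What remains is the isolated vertex $s$ and a collection of subtrees, in which terminals have no children. Let $P$ be the vertex set of such a subtree, let $c$ be its root, and let $x\in X$ be the parent of $c$ in $T$. The nonterminals of $P$ lie outside $X_{h-1}$ and, if there are any, form a connected subgraph of $T-S$. Hence there are fewer than $2^h$ of them, and each has fewer than $2^h$ children by Claim~\ref{cl:span}. Thus $|P|\le4^h=d-1$. The calls of our protocol inside $P$ show that $\{(x,r(c))\}\cup P$ is a set of type (c), and we take it.

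The slots used so far are distinct, because they correspond to distinct children of terminals. We complete the partition by taking each unused slot as a set of type (a).
\end{proof}

It remains to describe $\rho$ succinctly. The \emph{record} of the protocol consists of the sets $X$, $X_{h-1},\dots,X_L$, and $Y_h,\dots,Y_L$, together with the residue of $r(y)$ modulo $2^{i+2}$ for every $i$ and every $y\in Y_i$.

\begin{claim}\label{cl:decode}
The function $\rho$ can be computed in polynomial time from $(G,s,t)$ and the record.
\end{claim}

\begin{proof}
We compute functions $\rho_i\colon Y_i\to\mathbb Z$ for $i=L,L-1,\dots,h$. Since $0\le r(y)\le t<2^L$, the residues determine $r$ on $Y_L$, and we let $\rho_L$ be this function. Let $i<L$ and $y\in Y_i$. If $y\in X_{i+1}$, then $y\in X_i\subseteq Y_{i+1}$, and we set $\rho_i(y)=\rho_{i+1}(y)$. Otherwise, let $C$ be the $(i+1)$-component containing $y$. If $C$ meets $Y_{i+1}$, choose $y'\in C\cap Y_{i+1}$ and set $z=\rho_{i+1}(y')$. If it does not, set $z=t$. We define $\rho_i(y)$ as the unique integer of $(z-2^{i+1},z+2^{i+1}]$ that has the recorded residue modulo $2^{i+2}$.

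We prove by downward induction on $i$ that $\rho_i(y)=r(y)$ for every $y\in Y_i$ that lies in no early $j$-component with $j>i$. This is clear for $i=L$, and it follows directly from the inductive hypothesis if $y\in X_{i+1}$. In the two remaining cases, it is enough to show that $|r(y)-z|<2^{i+1}$.

Suppose that $y'$ was chosen. For every $j>i$, the vertices $y$ and $y'$ lie in the same $j$-component. Hence the inductive hypothesis applies to $y'$ and gives $z=r(y')$, and the inequality follows from Claim~\ref{cl:span}. Suppose now that $C$ is disjoint from $Y_{i+1}$. Since $C$ is not early, $t-2^{i+1}<r(y)\le t$, as required.

Finally, $X\subseteq Y_h$, and no vertex of $X$ lies in an early component. So $\rho$ is the restriction of $\rho_h$ to $X$.
\end{proof}

We can now give the algorithm. It enumerates all candidate records, that is, all choices of sets satisfying (\ref{eq:X}), (\ref{eq:Y}), and $s\in X\subseteq X_{h-1}$, with arbitrary residues. For each of them, it computes $\rho$ by the procedure of Claim~\ref{cl:decode}. It then enumerates all functions $\alpha$ on $X$ with sum at most $n$, and all sets $\mathcal B$ of components of $G-X$ having more than $2^h$ vertices each. Tuples that are not plans are discarded. To each plan, the algorithm applies Observation~\ref{obs:partition} and outputs the resulting instances, which have at most $2dn$ elements. By Lemma~\ref{lem:sound} and Claims~\ref{cl:feasible} and~\ref{cl:decode}, the output contains a yes-instance if and only if $b(G,s)\le t$.

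To bound the running time, recall that an $n$-element set has at most $(en/m)^m$ subsets of size at most $m$, for $0<m\le n$. Hence the sets and residues of level $i$ can be chosen in $2^{\Oh(ni/2^i)}$ ways. Since $\sum_{i\ge h-1}i/2^i=\Oh(h/2^h)$, there are $2^{\Oh(nh/2^h)}$ candidate records. There are at most $\binom{n+|X|}{|X|}\le2^{\Oh(nh/2^h)}$ choices of $\alpha$, and at most $2^{n/2^h}$ choices of $\mathcal B$. The total time is $2^{\Oh(nh/2^h)}\cdot n^{\Oh(d)}$, which is $\Oh(2^{\eps n})$ for a sufficiently large constant $h$.

To solve \probTB, we run this reduction with $\eps/3$ in place of $\eps$, and apply Lemma~\ref{lem:sc} with $\delta=\eps/(6d)$ to each instance in the list. If that algorithm is randomized, we repeat each application $\Oh(n)$ times and take the majority answer. The total time is $\Oh(2^{\eps n})$. \qed

\section{\probTB parameterized by the cyclomatic number}\label{sec:cyc}

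In this section, we prove Theorem~\ref{thm:cyc}. We first solve an auxiliary problem.

Let $D$ and $D'$ be finite sets of integers. A relation $R\subseteq D\times D'$ is \emph{monotone} if, after possibly reversing the order of $D$, of $D'$, or of both, $(x,y)\in R$ implies $(x',y')\in R$ for all $x'\le x$ in $D$ and $y'\le y$ in $D'$. An instance of \probMP consists of
\begin{itemize}
\item $p$ variables, where each variable $v$ has a nonempty finite domain $D_v\subseteq\mathbb Z$;
\item $m$ constraints, each given as a monotone relation $R\subseteq D_u\times D_v$ for two distinct variables $u$ and $v$;
\item a set $\Omega$ of $q$ \emph{resources}, and a set $\sigma_v(x)\subseteq\Omega$ for every variable $v$ and every $x\in D_v$.
\end{itemize}
A \emph{solution} assigns a value $x_v\in D_v$ to each variable so that all constraints hold and the sets $\sigma_v(x_v)$ are pairwise disjoint. We write $N=\sum_v|D_v|$, and $\deg(v)$ for the number of constraints involving $v$. A constraint $R$ on $u$ and $v$ is \emph{undecided} on $I\subseteq D_u$ and $J\subseteq D_v$ if $I\times J$ contains both a pair in $R$ and a pair outside $R$.

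We will determine the values by successive bisections of the domains. The following lemma coordinates these bisections. As long as a constraint is undecided, the current interval of one of its variables leaves few options for the other.

\begin{lemma}\label{lem:cells}
In polynomial time, one can compute an integer $L=\Oh(\log (2N))$ and, for every variable $v$, partitions $\mathcal P_v^0,\dots,\mathcal P_v^L$ of $D_v$ into intervals, called \emph{cells}, such that
\begin{itemize}
\item[(i)] $\mathcal P_v^0$ consists of singletons, and $\mathcal P_v^L=\{D_v\}$;
\item[(ii)] for $j\ge1$, each cell of $\mathcal P_v^j$ is the union of at most two cells of $\mathcal P_v^{j-1}$;
\item[(iii)] if $R$ is a constraint on $u$ and $v$, taken in either order, and $I\in\mathcal P_u^j$, then there are at most $2\deg(v)+1$ cells $J\in\mathcal P_v^j$ such that $R$ is undecided on $I$ and $J$.
\end{itemize}
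\end{lemma}

\begin{proof}
A \emph{gap} of a variable is a pair of consecutive elements of its domain. Let $R$ be a constraint on $u$ and $v$, and let $y\in D_v$. As $x$ runs through $D_u$ in order, the truth value of $(x,y)\in R$ changes at most once. If it changes, we call the gap of $u$ where this happens the \emph{switch} of $y$ for $R$.

We build a directed multigraph on the gaps of all variables. For every gap $(y,y^+)$ of a variable $v$ and every constraint $R$ involving $v$, we add an arc from $(y,y^+)$ to the switch of $y$ for $R$, if it exists. Given weights $w$ on the gaps, an arc leaving a gap $g$ of $v$ \emph{carries} $w(g)/(2\deg(v))$. Let $\lambda(g)$ be the total amount carried by the arcs entering $g$. The arcs leaving any gap carry at most half of its weight, so $\sum_g\lambda(g)\le\frac12\sum_gw(g)$.

We need positive integer weights such that
\begin{equation}\label{eq:weights}
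w(g)\ge\lambda(g)\quad\text{for every gap } g.
\end{equation}
Start with all weights equal to $1$. While some $g$ violates (\ref{eq:weights}), increase $w(g)$ by one. The values of $\lambda$ never decrease, so $w(g)\le1+\lambda(g)$ holds for all $g$ at all times. Summing over $g$ gives $\sum_gw(g)\le N+\frac12\sum_gw(g)$, that is, $\sum_gw(g)\le2N$. Hence the process stops after at most $2N$ steps.

Let $g_1,g_2,\dots$ be the gaps of $v$ in increasing order. We let $g_i$ occupy the half-open interval
\[
\bigl(w(g_1)+\dots+w(g_{i-1}),\ w(g_1)+\dots+w(g_i)\bigr]
\]
of the real line. A gap is a \emph{$j$-cut} if its interval contains a multiple of $2^j$. We obtain $\mathcal P_v^j$ by splitting $D_v$ at the $j$-cuts, and we let $L$ be the least integer with $2^L>2N$. Then (i) holds, and every $j$-cut with $j\ge1$ is a $(j-1)$-cut. The gaps inside a cell of $\mathcal P_v^j$ occupy an interval that contains no multiple of $2^j$. Therefore their total weight is less than $2^j$, and at most one of them is a $(j-1)$-cut. This proves (ii).

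For (iii), let $J_1<\dots<J_e$ be the cells of $\mathcal P_v^j$ on which, together with $I$, the constraint $R$ is undecided. We may assume that $e\ge2$. We claim that every $y\in D_v$ with $\max J_1\le y\le\min J_e$ has a switch for $R$ inside $I$. This statement is not affected by reversing the orders, so we may check it assuming that $R$ is closed under decreasing both coordinates. Then $(\max I,\max J_1)\notin R$ and $(\min I,\min J_e)\in R$. Hence $(\max I,y)\notin R$ and $(\min I,y)\in R$, as claimed.

Thus every gap between $\max J_1$ and $\min J_e$ has an arc to a gap inside $I$. By (\ref{eq:weights}), these arcs carry less than $2^j$ in total. So the gaps between $\max J_1$ and $\min J_e$ occupy a half-open interval of length less than $2\deg(v)\cdot2^j$, and at most $2\deg(v)$ of them are $j$-cuts. At least $e-1$ of them are $j$-cuts, and (iii) follows.
\end{proof}

\begin{lemma}\label{lem:packing}
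\probMP can be solved deterministically in $2^{\Oh(p+m+q)}\cdot N^{\Oh(1)}$ time.
\end{lemma}

\begin{proof}
Compute the partitions of Lemma~\ref{lem:cells}. A \emph{$j$-box} is a pair $(C,I)$, where $C$ is a nonempty set of variables and $I$ assigns a cell $I_v\in\mathcal P_v^j$ to each $v\in C$. Consider the assignments of values $x_v\in I_v$ to the variables of $C$ that satisfy all constraints with both variables in $C$ and have pairwise disjoint sets $\sigma_v(x_v)$. Let $F(C,I)$ be the family of the sets $\bigcup_{v\in C}\sigma_v(x_v)$ over all such assignments. The instance has a solution if and only if this family is nonempty for the unique $L$-box on all variables.

The \emph{graph} of a box has vertex set $C$, and an edge $uv$ for each constraint on $u,v\in C$ that is undecided on $I_u$ and $I_v$. The box is \emph{connected} if its graph is. We compute $F$ by two rules.

The first rule reduces an arbitrary $j$-box to connected $j$-boxes. If some constraint on $u,v\in C$ has no satisfying pair in $I_u\times I_v$, then $F(C,I)=\emptyset$. Otherwise, let $C_1,\dots,C_e$ be the components of the graph of the box. Every constraint between two different components holds for all pairs of values from the corresponding cells. Hence $F(C,I)$ consists of the unions of pairwise disjoint sets $\Omega_1,\dots,\Omega_e$ with $\Omega_i\in F(C_i,I|_{C_i})$. Combining these families one at a time takes $\Oh(p\cdot4^q)$ operations on sets.

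The second rule handles a connected $j$-box. If $j=0$, then no constraint is undecided. So the box consists of one variable $v$ with one value $x$, and its family is $\{\sigma_v(x)\}$. If $j\ge1$, then by Lemma~\ref{lem:cells}(ii) the box splits into at most $2^p$ boxes of level $j-1$ on the same variables. We evaluate each of them by the first rule and take the union of the resulting families.

We apply these rules recursively, starting from the $L$-box on all variables, and store the family of each connected box once it is computed. It remains to count the connected $j$-boxes. Such a box is specified by a root variable with its cell, a set of constraints forming a spanning tree of the graph of the box, and the cells of the other variables. There are at most $N$ choices for the root with its cell, and at most $2^m$ choices for the tree. We choose the other cells going away from the root. By Lemma~\ref{lem:cells}(iii), there are at most $2\deg(v)+1\le3^{\deg(v)}$ options for the cell of $v$ once the cell of its parent is known. The degrees sum to $2m$, so each level has at most $N\cdot2^m\cdot9^m$ connected boxes. Each of them is processed in $2^{\Oh(p+q)}\cdot(N+m)^{\Oh(1)}$ time, and the bound follows.
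\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cyc}}

Let $(G,s,t)$ be an instance. By Lemma~\ref{lem:trees}, we may assume that $G$ has cyclomatic number exactly $k\ge1$. We reduce the problem to $2^{\Oh(k)}$ instances of \probMP with $p,m,q=\Oh(k)$.

Let $K$ be obtained from $G$ by repeatedly deleting vertices of degree one other than $s$. Every component of $G-V(K)$ is a tree joined by a single edge to some vertex $v$ of $K$. We call it a \emph{pendant tree at $v$}, and its \emph{root} is the neighbor of $v$ in it. Let $B$ consist of $s$ and the vertices of degree at least three in $K$. All other vertices of $K$ have degree two in $K$. Hence the edges of $K$ are partitioned into \emph{threads} $u_0u_1\cdots u_\ell$, with $u_0,u_\ell\in B$ and no internal vertex in $B$. A thread is a path, or a cycle if $u_0=u_\ell$. A \emph{port at $v\in B$} is a pair $(v,u)$ with $vu\in E(K)$. Each port belongs to one thread, and each thread has two ports, $(u_0,u_1)$ and $(u_\ell,u_{\ell-1})$.

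\begin{claim}\label{cl:size}
$|B|\le2k$, and there are at most $3k$ threads and at most $6k$ ports.
\end{claim}

\begin{proof}
The graph $K$ is connected and has cyclomatic number $k$, so it has $|B|-1+k$ threads. Counting ports gives $2(|B|-1+k)=\sum_{v\in B}d_K(v)\ge3(|B|-1)+1$. Thus $|B|\le2k$, and the other bounds follow.
\end{proof}

We first fix the rounds in which the vertices of $B$ call their pendant trees. Let $v\in B$, and let $F_1,\dots,F_e$ be the pendant trees at $v$, with roots $f_1,\dots,f_e$. Put $\delta_i=t-b(F_i,f_i)$, and number the trees so that $\delta_1\le\dots\le\delta_e$. Define $z_e=\delta_e$, and $z_i=\min\{\delta_i,z_{i+1}-1\}$ for $i<e$. We say that $z_1<\dots<z_e$ are \emph{reserved} for $v$. The other rounds of $\{1,\dots,t\}$ are \emph{free} for $v$. If $e=0$, then all rounds are free.

\begin{claim}\label{cl:free}
Consider a protocol with at most $t$ rounds, and let $v\in B$. Then $r(v)$ is smaller than every round reserved for $v$. Moreover, if $v$ calls its children in $K$ in rounds $c_1<\dots<c_g$, then for each $j$ the interval $(r(v),c_j]$ contains at least $j$ rounds that are free for $v$.
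\end{claim}

\begin{proof}
The tree $F_i$ can be entered only by a call from $v$ to $f_i$, so $r(f_i)\le\delta_i$. Let $z'_1<\dots<z'_e$ be the rounds in which $v$ calls the roots. Since $f_1,\dots,f_i$ are all called by round $\delta_i$, we have $z'_i\le\delta_i$. Downward induction on $i$ gives $z'_i\le z_i$. Thus $r(v)<z'_i\le z_i$ for all $i$. Consequently, $(r(v),c_j]$ contains at least as many of the rounds $z'_i$ as of the rounds $z_i$. It also contains $c_1,\dots,c_j$, which differ from all $z'_i$.
\end{proof}

Now we guess how the threads are used. Each thread is declared either \emph{cut}, or \emph{directed} from one end to the other end, its \emph{head}. We require that all cycles are cut, that $s$ is the head of no thread, and that every other vertex of $B$ is the head of exactly one thread. There are at most $3^{3k}$ guesses. For each of them we construct an instance of \probMP.

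For each $v\in B$, there is a variable $x_v$, the round by which $v$ is to be informed. Its domain consists of the integers of $\{0,\dots,t\}$ that are smaller than every round reserved for $v$. For $v=s$, we also remove all nonzero values. If one of these domains is empty, we answer no, which is correct by Claim~\ref{cl:free}. These variables use no resources.

For each port $\pi=(v,u)$, there is a variable $y_\pi$, the round in which $v$ calls $u$. Its domain consists of the rounds free for $v$ and the value $t+1$, which means that no call is made. The resources are the pairs $(v,i)$ with $v\in B$ and $0\le i<d_K(v)$. If $y_\pi$ equals the $j$-th smallest round free for $v$, then it uses the single resource $(v,\,j\bmod d_K(v))$. The value $t+1$ uses no resource.

To state the constraints, consider a thread $u_0\cdots u_\ell$ with ports $\pi=(u_0,u_1)$ and $\pi'=(u_\ell,u_{\ell-1})$. For $1\le i\le j\le\ell-1$, let $G_{i,j}$ be the tree formed by $u_i,\dots,u_j$ and the pendant trees at these vertices. For $0\le\tau\le t$, let $H_\tau$ be the tree formed by the path $u_1\cdots u_\ell$, the pendant trees at $u_1,\dots,u_{\ell-1}$, and a new path with $t-\tau$ edges starting at $u_\ell$. There are three kinds of constraints.
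\begin{itemize}
\item[(C1)] For every $v\in B$ and every port $\pi$ at $v$, we require $x_v<y_\pi$.
\item[(C2)] For a cut thread, we require that there is $i\in\{1,\dots,\ell\}$ such that
\[
\bigl(i=1\ \text{ or }\ y_\pi+b(G_{1,i-1},u_1)\le t\bigr)
\quad\text{and}\quad
\bigl(i=\ell\ \text{ or }\ y_{\pi'}+b(G_{i,\ell-1},u_{\ell-1})\le t\bigr).
\]
\item[(C3)] For a thread directed from $u_0$ to $u_\ell=v$, we require $y_\pi+b(H_{x_v},u_1)\le t$.
\end{itemize}
Constraint (C2) says that the internal vertices of the thread and their pendant trees can be informed in time from the two ends, without using the edge $u_{i-1}u_i$. Constraint (C3) says that if $u_1$ gets the message in round $y_\pi$, then the internal vertices and their pendant trees can be informed by round $t$, and $v$ by round $x_v$. Indeed, the new path can be completed by round $t$ exactly when $v$ is informed by round $x_v$. In particular, (C3) implies $y_\pi\le x_v$.

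All constraints are monotone. Constraint (C1) is preserved by decreasing $x_v$ and increasing $y_\pi$, and (C2) is preserved by decreasing both variables. Constraint (C3) is preserved by decreasing $y_\pi$ and increasing $x_v$, since the latter shortens the new path. By Lemma~\ref{lem:trees}, the relations can be tabulated in polynomial time.

\begin{claim}\label{cl:equiv}
$b(G,s)\le t$ if and only if, for some guess, the instance of \probMP has a solution.
\end{claim}

\begin{proof}
Suppose that there is a protocol with at most $t$ rounds, and let $T$ be its tree. The parent of an internal vertex of a thread is one of its two neighbors on that thread. Therefore $T$ misses at most one edge of each thread. If $T$ misses no edge, then the thread is a path that the message traverses from one end to the other, and we direct it accordingly. If $T$ misses one edge, then the two remaining parts are traversed away from the ends, and we declare the thread cut. Every vertex of $B\setminus\{s\}$ has exactly one parent, which lies in $K$, and $s$ has none. So this is a valid guess.

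Set $x_v=r(v)$ for $v\in B$. This value is in the domain by Claim~\ref{cl:free}. Suppose that $v$ calls its children in $K$ through the ports $\pi_1,\dots,\pi_g$, in rounds $c_1<\dots<c_g$. Let $y_{\pi_j}$ be the $j$-th round after $r(v)$ that is free for $v$. By Claim~\ref{cl:free}, this round exists and $y_{\pi_j}\le c_j$. Give the value $t+1$ to the other ports at $v$. The chosen rounds are $g\le d_K(v)$ consecutive free rounds, so they use distinct resources. Clearly, (C1) holds. The protocol shows that the conditions in (C2) and (C3) hold with $c_j$ in place of $y_{\pi_j}$, and they remain true when these values are decreased. Hence we have a solution.

For the converse, take a solution for some guess. Each $v\in B$ calls the root $f_i$ of its $i$-th pendant tree in the reserved round $z_i$, and that tree then follows an optimal protocol. It finishes by round $t$ because $z_i\le\delta_i$. For each port $\pi=(v,u)$ with $y_\pi\le t$, the vertex $v$ calls $u$ in round $y_\pi$. The internal vertices of each thread and their pendant trees make the calls provided by (C2) or (C3).

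The calls of a vertex $v\in B$ take place in distinct rounds, because ports use only free rounds, and two ports at $v$ with the same free round would use the same resource. All these calls take place after round $x_v$, by (C1) and the definition of the domain of $x_v$. Every $v\in B\setminus\{s\}$ is the head of a thread directed from some $v'\in B$. If $\pi$ is the port of this thread at $v'$, then $x_{v'}<y_\pi\le x_v$. By induction on $x_v$, every $v\in B$ is informed by round $x_v$. Therefore all the calls can be made, and every vertex of $G$ is informed by round $t$.
\end{proof}

By Claim~\ref{cl:size}, each instance has $p\le8k$ variables, $m\le9k$ constraints, and $q\le6k$ resources. Its domains have total size $N=\Oh(kn)$. We solve each of the at most $3^{3k}$ instances by Lemma~\ref{lem:packing}. By Claim~\ref{cl:equiv}, this decides whether $b(G,s)\le t$, and the total running time is $2^{\Oh(k)}\cdot n^{\Oh(1)}$. \qed

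\section{Conclusion}\label{sec:concl}

We have shown that \probTB can be solved in time subexponential in the number of vertices, using the algorithm of~\cite{KKN26}, and in time single-exponential in the cyclomatic number. We close with two questions.

Can the running time in Theorem~\ref{thm:cyc} be lowered to $2^{\eps k}\cdot n^{\Oh(1)}$ for every $\eps>0$? We have neither such an algorithm nor a lower bound. The proof of Theorem~\ref{thm:exact} pays for the description of the rounds with the vertices of large components, whereas long threads and pendant trees contribute nothing to~$k$. By the reduction in Section~\ref{sec:cyc}, a natural first step would be a subexponential algorithm for \probMP.

For vertex cover number $k$, we have not improved the $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ bound of Bonnet, Feghali, and Vasilakis~\cite{BFV26}. Is there a single-exponential algorithm for this parameter as well?

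\end{document}
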